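\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title[The optimal exponent for determining modes of KdV]{Determining modes, determining form and data assimilation for the weakly damped and driven Korteweg--de Vries equation: the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the number of determining Fourier modes of the periodic Korteweg--de Vries equation (KdV) with damping $\gamma$ and force $f$ is at most of order $(|f|_\infty/\gamma)^{1/2}$, up to arbitrarily small powers, and that the exponent $\frac12$ cannot be lowered. The previous estimate was $O(\gamma^{-26/3},|f|_{H^2}^{14/3})$. The same number of modes suffices for a determining form, and for a constrained nudging algorithm which recovers a reference solution on the attractor at an exponential rate.
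\end{abstract}
\maketitle

\section{Introduction}

Long waves of small amplitude that travel in one direction along a channel are described by the Korteweg--de Vries equation $u_t+uu_x+u_{xxx}=0$. If the waves lose energy at a rate $\gamma>0$ and are fed by a steady source $f$, the model becomes
\begin{equation}\label{KdV}
u_t+uu_x+u_{xxx}+\gamma u=f,
\end{equation}
which we consider with periodic boundary conditions. Ghidaglia \cite{Gh1,Gh2} proved that \eqref{KdV} has a finite dimensional global attractor $\cA$ in $H^2$. Its regularity, and its existence in larger phase spaces, are studied in \cite{MR,Go,ET,Sh}.

The projection $P_m$ onto the wave numbers $0<|k|\le m$ is \emph{determining} if two trajectories in $\cA$ with the same projection for all $t\in\R$ coincide. The notion goes back to Foias and Prodi \cite{FP}. The least such $m\geq 0$, denoted by $N(\gamma,f)$, is the resolution at which the flow has to be observed. For the damped Navier--Stokes equations, sharp estimates are due to Ilyin and Titi \cite{IT}. For \eqref{KdV}, Jolly, Sadigov and Titi \cite{JST} proved that
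\begin{equation}\label{old}
N(\gamma,f)=O\big(\gamma^{-26/3},|f|_{H^2}^{14/3}\big)\qquad\text{as }\gamma\to0\text{ and }|f|_{H^2}\to\infty.
\end{equation}
Under further conditions on $m$, they constructed a \emph{determining form} in the sense of \cite{FJKT}, which is an ordinary differential equation whose steady states are the projected trajectories in $\cA$. They also proved that the nudging algorithm of \cite{AOT} converges. Related estimates for random forces appear in \cite{GMR,CXZZ}, and Titi and Victor \cite{TV} showed that no finite $m$ is determining without damping and force. To our knowledge, \eqref{old} has not been improved.

Our aim is to find the correct exponent. We prove that, for every $\epsilon>0$,
\[
N(\gamma,f)=O\big(\gamma^{-1/2-\epsilon},|f|_{\infty}^{1/2+\epsilon}\big),
\]
and we exhibit forces with $N(\gamma,f)\ge c(|f|_\infty/\gamma)^{1/2}$. The determining form and the data assimilation algorithm are obtained at the same resolution, after a convex constraint is added to the nudged equation.

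The proof has three ingredients. First, we compare solutions in $H^{-1/2}$, the symplectic phase space of KdV (see \cite{CKSTT}). In this norm the low modes of the solutions do not amplify the high modes of their difference. It then suffices to show that the high modes of $u_x$ are smaller than $\gamma$ on $\cA$. Second, we obtain this from the full hierarchy of conservation laws. Since $f$ is rough in $x$ but constant in $t$, we write these laws in terms of time derivatives. Third, we show that the damping term in these laws is coercive on average, however large the solution is. For this we pair two conservation laws with each other. The device is the one behind the $T\bar T$ factorization of Zamolodchikov \cite{Za} and interaction Morawetz estimates such as that of Dodson \cite{Do}.

\section{Preliminaries}

We take the period to be $2\pi$. Other periods are reached by the scaling $u\mapsto a^2u(a^3t,ax)$. Spatial integrals are over one period unless stated otherwise, $|\cdot|$ is the $L^2$ norm, and a dot over a space indicates mean zero. We assume only that $f\in\dot L^\infty$, and we set
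\begin{equation}\label{param}
g=\frac f\gamma,\qquad G=\frac{|f|_\infty}{\gamma},\qquad K_0=1+G^{1/2}+\gamma^{1/3},\qquad \Gamma=\frac{K_0^4}{\gamma}\ge K_0 .
\end{equation}
Constants $c,C$ do not depend on $\gamma$, $f$ or the solution, unless we say so.

By Goubet's theorem \cite{Go}, equation \eqref{KdV} generates a continuous semigroup on $\dot L^2$ which has a global attractor $\cA$, and $\cA$ is compact in $H^3$. For $f\in\dot H^2$ this is the attractor considered in \cite{JST}. We write $u(\cdot)\subset\cA$ for a solution that is defined and bounded on $\R$. The energy inequality gives $|u(t)|\le\sqrt{2\pi}\,G$ for such a solution. If $u$ is any solution and $t_j\to\infty$, then a subsequence of $u(t_j+\cdot)$ converges in $L^2$, locally uniformly in time, to a trajectory in $\cA$.

\subsection{The $H^{-1/2}$ norm}
On $\dot H^{-1/2}$ we use the inner product
\[
(z,\tilde z)_*=2\pi\sum_{k\ne0}|k|^{-1}\hat z_k\overline{\hat{\tilde z}_k}
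\]
and its norm $|\cdot|_*$. Write $P=P_m$. Let $S$ be the Fourier multiplier $\varphi(k/m)$, where $\varphi$ is a fixed smooth even function, supported in $[-1,1]$ and equal to $1$ near $0$. Then $S$ is bounded on $L^\infty$, uniformly in $m$, and
\begin{equation}\label{bern}
|(I-S)\partial_x^{-j}h|_\infty\le C_jm^{-j}|h|_\infty,\qquad j\ge1 .
\end{equation}
Indeed, $(1-\varphi(\xi))\xi^{-j}$ lies in $H^1(\R)$, so it is the Fourier transform of an integrable function.

\begin{lemma}\label{hankel}
For real $h\in W^{1,\infty}$ and $z\in\dot H^1$,
\[
\big|((hz)_x,z)_*\big|\le\tfrac12|(I-S)h_x|_\infty|z|_*^2+\tfrac12|Sh_x|_\infty|Pz|_*^2 .
\]
\end{lemma}

\begin{proof}
Let $z_+(r,x)=\sum_{k>0}\hat z_kr^ke^{ikx}$ and $z_+=z_+(1,\cdot)$. Since $\partial_x|\partial_x|^{-1}z=i(z_+-\bar z_+)$, we have $((hz)_x,z)_*=2\Imag\int hz_+^2$. Moreover $z_+^2=Z_x$, where
\[
Z=-i\int_0^1z_+(r,\cdot)^2\,\frac{dr}r,\qquad \int|Z|\le2\pi\sum_{k>0}\frac{|\hat z_k|^2}{2k}=\frac14|z|_*^2 .
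\]
Hence $|((hz)_x,z)_*|\le\frac12|h_x|_\infty|z|_*^2$. Apply this to $(I-S)h$ and to $Sh$, noting that $\int(Sh)z_+^2=\int(Sh)(Pz)_+^2$.
\end{proof}

\subsection{The KdV hierarchy}
Let $\cP=\R[u_0,u_1,\dots]$. Let $D$ and $T$ be the commuting derivations of $\cP$ with $Du_j=u_{j+1}$ and $Tu_0=-u_3-u_0u_1$. The variable $u_j$ has \emph{order} $j$ and \emph{weight} $j+2$, so $D$ raises weights by $1$ and $T$ by $3$. The order of a polynomial is the largest order of its variables.

We use the following classical facts \cite{GD,Lax,Ol}. There are homogeneous polynomials $R_j$ of weight $2j$ such that
\begin{equation}\label{lenard}
R_0=3,\qquad R_1=u_0,\qquad DR_{j+1}=\mathcal LR_j,\qquad\mathcal L=D^3+\tfrac23u_0D+\tfrac13u_1 .
\end{equation}
For $j\ge1$, $R_j$ is $u_{2j-2}$ plus nonlinear terms of lower order. It is the variational derivative of a homogeneous conserved density $H_j$, which means that $TH_j+D\Phi_j=0$ for some homogeneous $\Phi_j\in\cP$. It also satisfies
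\begin{equation}\label{adj}
TR_j+D^3R_j+u_0DR_j=0 .
\end{equation}
Put $J_j=3R_{j+1}-2D^2R_j-u_0R_j$. Then \eqref{lenard} and \eqref{adj} give
\begin{gather}
TR_j+DJ_j=0,\label{cons}\\
R_iJ_j-R_jJ_i=3(R_iR_{j+1}-R_{i+1}R_j)-2D(R_iDR_j-R_jDR_i).\label{pair}
\end{gather}

For $a\ge0$ and $b\in\{0,1,2\}$ let $y_{a,b}=T^aD^bu_0$. This is $(-1)^au_{3a+b}$ plus nonlinear terms of lower order. So the $y_{a,b}$ are a second set of free generators of $\cP$, of order $3a+b$ and weight $3a+b+2$. The next lemma is an instance of the correspondence between conservation laws and their characteristics \cite{Ol}.

\begin{lemma}\label{char}
Let $TH+D\Phi=0$, where $H$ has variational derivative $R=R_j$. Then $\sum_a(-T)^a\,\partial\Phi/\partial y_{a,2}=R$.
\end{lemma}

\begin{proof}
Extend $D$ and $T$ to one-forms $\sum A_i\,du_i$, $A_i\in\cP$, so that they commute with $d$. We have $dH=R\,du_0+D\alpha$ for some one-form $\alpha$. By \eqref{adj},
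\[
D(d\Phi+T\alpha)=-T(R\,du_0)=D\big(R\,du_2-DR\,du_1+(D^2R+u_0R)\,du_0\big).
\]
Since $D$ is injective on one-forms, we may cancel it. Now apply the map $\sum A_{a,b}\,dy_{a,b}\mapsto\sum_a(-T)^aA_{a,2}$, which annihilates the range of $T$.
\end{proof}

\section{The Statement Of The Main Result}

Fix $\epsilon\in(0,1)$. With a constant $C_\epsilon$ that depends only on $\epsilon$, we impose the conditions
\begin{equation}\label{cond}
m\ge\kappa,\qquad\mu\ge\kappa^3,\qquad\text{where }\kappa=C_\epsilon K_0\Gamma^\epsilon .
\end{equation}
We use the spaces $Y=C_b(\R,\dot H^{-1/2})$ and $X=PY$, with the norm $\sup_t|\cdot|_*$. We also use the compact convex subset of $\dot H^{-1/2}$ given by
\begin{equation}\label{C}
\cC=\big\{w\in\dot H^3:\ |(I-S)w_x|_\infty\le\gamma,\quad|Sw_x|_\infty\le\kappa^3,\quad|w_{xxx}|\le\kappa^5\big\}.
\end{equation}
Let $\cF(w)=ww_x+w_{xxx}+\gamma w+\mu Pw$. For data $v$, the nudged equation of \cite{JST} is
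\begin{equation}\label{nudge}
w_t+\cF(w)=f+\mu v .
\end{equation}
Its version constrained to $\cC$ is
\begin{equation}\label{VI}
w(t)\in\cC,\qquad\big(w_t+\cF(w)-f-\mu v,\ z-w\big)_*\ge0\quad\text{for all }z\in\cC\text{ and a.e. }t,
\end{equation}
where $w$ is Lipschitz in time with values in $\dot H^{-1/2}$. A Lipschitz solution of \eqref{nudge} that stays in $\cC$ solves \eqref{VI}. Conversely, \eqref{VI} reduces to \eqref{nudge} whenever $w(t)\in\frac12\cC$, because $z-w$ can then be any element of $\frac12\cC$.

The following statement collects the results of the later sections.

\begin{main}
Let $\gamma>0$, $f\in\dot L^\infty$ and $\epsilon\in(0,1)$, and let $C_\epsilon$ be sufficiently large.
\begin{enumerate}
\item Assume \eqref{cond}.
\begin{enumerate}
\item For every $v\in X$, \eqref{VI} has a unique solution $w=W(v)\in Y$.
\item The map $W:X\to Y$ is Lipschitz, with constant $(\mu/\gamma)^{1/2}$.
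\item $W(Pu)=u$ for every $u(\cdot)\subset\cA$.
\item The determining form \eqref{form} is an ordinary differential equation on all of $X$. Its steady states are exactly the functions $Pu$ with $u(\cdot)\subset\cA$, and every solution converges to one of them.
\end{enumerate}
\item Assume \eqref{cond}. Let $u$ be a solution of \eqref{KdV}, and let $w$ solve \eqref{VI} with $v=Pu$ and any $w(0)\in\cC$. Then $|w-u|\to0$ as $t\to\infty$. If $u(\cdot)\subset\cA$, then $|w-u|=O(e^{-3\gamma t/7})$. If, in addition, $f\in\dot H^2$, then the unconstrained equation \eqref{nudge} converges locally, at an exponential rate.
\item The number of determining modes satisfies
\[
N(\gamma,f)\le C_\epsilon(1+G)^{1/2+\epsilon}(1+\gamma^{-\epsilon}).
\]
If $\gamma\ge C_\epsilon(1+G)^{3/2+\epsilon}$, then $\cA$ is a single point and $N(\gamma,f)=0$.
\item There are absolute constants $c,C>0$ such that, whenever $M\ge C$ and $0<\gamma\le cM^{3/2}$, there is a smooth force with $M/4\le G\le M$ and $N(\gamma,f)\ge cG^{1/2}$.
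\end{enumerate}
\end{main}

Parts (3) and (4) show that both the exponent $\frac12$ and the threshold exponent $\frac32$ are optimal. Since $|f|_\infty\le C|f|_{H^2}$, part (3) replaces both exponents in \eqref{old} by any number larger than $\frac12$.

\begin{remark}
Three questions remain open. First, we do not know whether $\epsilon$ can be removed. Second, optimality refers to the class of forces with a given bound on $|f|_\infty$. The force in (4) depends on $\gamma$, and in terms of the $H^2$ norm it gives only the lower bound $c(|f|_{H^2}/\gamma)^{1/4}$. Third, we do not prove global convergence of the unconstrained equation \eqref{nudge} under \eqref{cond}. It is obtained in \cite{JST} for much larger $m$.
\end{remark}

\section{A Priori Estimates}

The goal of this section is to prove that $\cA\subset\frac12\cC$. Throughout, $u(\cdot)\subset\cA$.

\subsection{Smoothness in time}
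We begin with a qualitative statement, in the spirit of \cite{HR}.

\begin{lemma}\label{smooth}
For every $a\ge0$, $\partial_t^au\in L^\infty(\R,W^{3,\infty})$.
\end{lemma}

\begin{proof}
In this proof constants may depend on everything except the increment $h$. Write $\|z\|_r=\sup_t|z|_{H^r}$. Let $\Delta_hz=(z(\cdot+h)-z)/h$ and $z^h=(z(\cdot+h)+z)/2$. The function $\xi=u^h$ is bounded in $H^3$, and $\xi_t$ is bounded in $L^2$. Consider mean zero solutions on $\R$ of
\begin{equation}\label{lin}
z_t+z_{xxx}+(\xi z)_x+\gamma z=B_x .
\end{equation}

Suppose that $\|z\|_1$ and $\|B\|_1$ are finite. Use Lemma \ref{hankel} with a cutoff so large that $|(I-S)\xi_x|_\infty\le\gamma$. It gives $\frac d{dt}|z|_*^2+\frac\gamma2|z|_*^2\le C(|z|_{H^{-2}}^2+|B|_{H^1}^2)$. Gronwall's inequality from $-\infty$ yields
\begin{equation}\label{q1}
\|z\|_{-1/2}\le C(\|z\|_{-2}+\|B\|_1).
\end{equation}

Suppose that $\|z\|_{5/2}$ and $\|B\|_{5/2}$ are finite. The functional $\Psi=\int(z_x^2-\xi z^2)$ of \cite{JST} satisfies $\Psi\ge\frac12|z_x|^2-C|z|_*^2$ and
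\[
\frac{d\Psi}{dt}+2\gamma\Psi=-\int\xi_tz^2+2\int(z_xB_{xx}-\xi zB_x)\le\frac\gamma2|z_x|^2+C(|z|_*^2+|B|_{H^2}^2).
\]
In the same way as before,
\begin{equation}\label{q2}
\|z\|_1\le C(\|z\|_{-1/2}+\|B\|_{5/2}).
\end{equation}

Let $V_a=\partial_t^au$. Then $z=\Delta_hV_a$ solves \eqref{lin} with $B=-\sum_{j<a}\binom ajV_{a-j}^h\Delta_hV_j$. If $r\in\{1,\frac52\}$ and $\|V_j\|_r<\infty$ for all $j\le a$, then $\|B\|_r$ is bounded uniformly in $h$. By the equation for $V_a$, so is $\|z\|_{r-3}$.

Assume that $\|V_j\|_{5/2}<\infty$ for $j\le a$, which is true for $a=0$. Letting $h\to0$ in \eqref{q2}, we find $\|V_{a+1}\|_1<\infty$. Then \eqref{q1}, applied to $\Delta_hV_{a+1}$, gives $\|V_{a+2}\|_{-1/2}<\infty$. The equation for $V_{a+1}$ now gives $\|V_{a+1}\|_{5/2}<\infty$, which closes the induction. Finally, the equation for $V_a$ shows that $\partial_x^3V_a$ is bounded.
\end{proof}

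For $Q\in\cP$, let $Q[u]$ be the function obtained by writing $Q$ in the generators $y_{a,b}$ and substituting $\partial_t^a\partial_x^bu$ for $y_{a,b}$. By Lemma \ref{smooth}, $Q[u]$ and its time derivatives are bounded and Lipschitz. With $F=f-\gamma u$, the chain rule and \eqref{KdV} give
\begin{equation}\label{chain}
\partial_tQ[u]=(TQ)[u],\qquad\partial_xQ[u]=(DQ)[u]+e(Q),\qquad e(Q)=\sum_a\frac{\partial Q}{\partial y_{a,2}}[u]\,\partial_t^aF .
\end{equation}
No derivative of $f$ appears. If $Q$ is homogeneous of weight $\omega$, then
\begin{equation}\label{err}
e(Q)=\gamma\big(g\,Q'[u]+Q''[u]\big),
\end{equation}
where $Q'$ and $Q''$ have weights $\omega-4$ and $\omega-2$, and order at most that of $Q$. We write $U_j=u_j[u]$ and $e_j=e(u_j)$. Thus $\partial_xU_j=U_{j+1}+e_j$ and $e_0=e_1=0$.

\subsection{A coercivity inequality}
Fix an even integer $n\ge2$, and let $s=2n-2$ and $q=4n=2s+4$. For $K>0$ set
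\begin{equation}\label{NM}
\cN=K+\sum_{j<s}|U_j(x)|^{1/(j+2)},\qquad\cM=\cN+|U_s(x)|^{1/(s+2)} .
\end{equation}
A homogeneous polynomial of weight $\omega$ in $U_0,\dots,U_s$ is bounded pointwise by $C\cM^\omega$. If it does not contain $U_s$, it is bounded by $C\cN^\omega$.

\begin{lemma}\label{coerc}
Let $U_0,\dots,U_s$ be any Lipschitz periodic functions of $x$ such that $|U_j'-U_{j+1}|\le C_0K\cN^{j+2}$ pointwise for $j<s$. Then, with $C=C(n,C_0)$,
\[
\int\cM^q\le C\int\big(R_n(U_0,\dots,U_s)^2+K^q\big).
\]
\end{lemma}

\begin{proof}
Write $R_n=U_s+\Pi(U_0,\dots,U_{s-1})$. Since $U_s^2\le2R_n^2+C\cN^q$, it suffices to bound $\int\cN^q$. Let $I_k(x_0)=\{x\in\R:|\int_{x_0}^x\cN|\le k\}$. We claim that there is $k=k(n,C_0)$ such that, for every $x_0$,
\begin{equation}\label{local}
\cN(x_0)^{q-1}\le\frac12\max_{I_k(x_0)}\cN^{q-1}+k\int_{I_k(x_0)}(R_n^2+K^q).
\end{equation}

The claim does not use periodicity. Both the hypothesis and \eqref{local} are invariant under $U_j\mapsto a^{j+2}U_j(a\,\cdot)$, $K\mapsto aK$. If the claim is false, then for each integer $k$ there is a counterexample with $x_0=0$ and $\cN(0)=1$. It satisfies $\cN\le2$ on $I_k(0)$, so that $I_k(0)\supset[-k/2,k/2]$. It also satisfies $\int_{I_k(0)}(R_n^2+K^q)\le1/k$.

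As $k\to\infty$ we therefore have $K\to0$, $R_n\to0$ in $L^2_{loc}$, and $U_j'-U_{j+1}\to0$ locally uniformly. The functions $U_0,\dots,U_{s-1}$ are bounded in $H^1_{loc}$, so a subsequence converges locally uniformly. The limit is bounded on $\R$ and nonzero at $0$. It solves $U_j'=U_{j+1}$ for $j<s-1$, and $U_{s-1}'=-\Pi$. This contradicts Lemma \ref{liouville} in Appendix B, and \eqref{local} follows.

Since $\cN$ is bounded, iteration of \eqref{local} gives
\[
\cN(x_0)^{q-1}\le k\sum_{i\ge0}2^{-i}\int_{I_{(i+1)k}(x_0)}(R_n^2+K^q).
\]
Integrate this over a period with respect to $\cN(x_0)\,dx_0$. We have $x\in I_r(x_0)$ if and only if $x_0\in I_r(x)$, and $\int_{I_r(x)}\cN=2r$. So Fubini's theorem and periodicity give $\int\cN^q\le2k^2\sum_i2^{-i}(i+1)\int(R_n^2+K^q)$.
\end{proof}

\subsection{$L^p$ bounds (uniform in $\gamma$)}
Let $\phi_\ell(x)=(\pi\ell)^{-1}\sech(x/\ell)$, and let $*$ denote convolution on $\R$. Then $\int_\R\phi_\ell=1$ and $|\phi_\ell^{(j)}|\le C_j\ell^{-j}\phi_\ell$. We call a number $K\ge K_0$ \emph{admissible} if, for all trajectories in $\cA$ and all $(t,x)$,
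\begin{equation}\label{adm}
\phi_\ell*u^2\le K^4,\qquad\text{where }\ell=K^2/\gamma .
\end{equation}

\begin{proposition}\label{moment}
Let $K$ be admissible, let $Q\in\cP$ be homogeneous of weight $\omega$, and let $1\le p<\infty$. Then, for every $t_0$,
\[
\gamma\int_{t_0}^{t_0+1/\gamma}\!\!\int|Q[u]|^p\,dx\,dt\le C(Q,p)\,K^{p\omega}.
\]
\end{proposition}

\begin{proof}
Choose an even $n\geq 2$ so that $s$ is at least the order of $Q$ and $q\ge p\omega$. Define $\cN$ and $\cM$ by \eqref{NM}, and let $E(t)=(\int\cM^q)^{1/q}\ge K$. We write $\phi=\phi_\ell$, and we repeatedly use
\[
|g|_\infty\le K^2,\qquad\gamma\le K^3,\qquad\gamma\ell=K^2,\qquad\ell^{-1}\le K .
\]
By \eqref{err},
\begin{equation}\label{ej}
|e_j(x)|\le C\gamma\cN^j\le CK\cN^{j+2}\qquad\text{for }j<s .
\end{equation}

Let $\chi(t)=\sech(\sigma(t-t_0))$, where $\sigma\in(0,\gamma]$ will be chosen at the end. Then $|\chi^{(l)}|\le C_l\sigma^l\chi$. Put $\langle h\rangle=\int_\R\chi\int h\,dx\,dt$. All integrals below converge, by Lemma \ref{smooth}. We call a quantity \emph{negligible} if its absolute value is at most
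\[
C\int_\R\chi\,K^\theta E^{q-\theta}\,dt
\]
with $C,\theta>0$ depending only on $n$. We write $\approx$ for equality up to negligible terms.

\smallskip
\emph{Step 1: interpolation.} Let $\nu=(\phi*\cM^q)^{1/q}\ge K$. We show that, for some $\theta\in(0,1)$,
\begin{equation}\label{gain}
\phi*\cN^r\le CK^\theta\nu^{r-\theta},\qquad1\le r\le q-1 .
\end{equation}
Fix $(t,x)$. Write $\{z\}$ for the average at $x$ of the modulus of $z$ against $\phi$, and let $\beta=K/\nu\le1$. H\"older's inequality and \eqref{ej} give $\{U_j\}\le\nu^{j+2}$ for $j\le s$, and $\{e_j\}\le CK\nu^{j+2}$ for $j<s$. By \eqref{adm}, $\{U_0\}\le\beta^2\nu^2$. For $1\le j<s$ we have
\[
hU_j=U_{j-1}(\cdot+h)-U_{j-1}-\int_0^h\big((h-r)(U_{j+1}+e_j)+e_{j-1}\big)(\cdot+r)\,dr .
\]
A shift by at most $\ell$ changes $\phi$ by a bounded factor. Hence, for $0<h\le\ell$,
\[
\{U_j\}\le C\big(h^{-1}\{U_{j-1}\}+h\nu^{j+3}+\beta\nu^{j+2}\big).
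\]
Take $h=\beta^{2^{1-j}}/\nu\le\ell$. By induction, $\{U_j\}\le C\beta^{2^{1-j}}\nu^{j+2}$ for $j<s$. So $\{\cN\}\le C\beta^{\theta_1}\nu$ for some $\theta_1>0$. Interpolation with $\{\cN^q\}\le\nu^q$ gives \eqref{gain}.

\smallskip
\emph{Step 2: integration by parts in time.} Let $Q_1,Q_2\in\cP$ be homogeneous, with weights adding up to $r$. We prove two statements.
\begin{enumerate}
\item[(i)] If $r\le q-2$, $l\ge0$, and the kernel $k$ satisfies $|k(x,x')|\le\phi(x-x')$, then
\[
\Big|\int_\R\chi^{(l)}\int_0^{2\pi}\!\!\int_\R k(x,x')\,Q_1[u](x)\,Q_2[u](x')\,dx'\,dx\,dt\Big|\le C\sigma^l\int_\R\chi E^r\,dt .
\]
The case $Q_2=1$ covers single integrals against a bounded function of $x$.
\item[(ii)] If $r=q$, $Q_1$ has positive weight, and $Q_2$ has no constant or linear terms, then $\langle Q_1[u]\,\phi*Q_2[u]\rangle\approx0$.
\end{enumerate}

Expand the product into monomials in the $y_{a,b}$, each factor being evaluated at $x$ or at $x'$. Consider a monomial with at least two factors. The orders of its factors add up to at most $2s-2$: in case (i) because $r-4\le2s-2$, and in case (ii) because there are at least three factors. So at most one factor has order $s$ or more. If that order exceeds $s$, the other factors have order at most $s-3$.

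As long as some factor has order greater than $s$, move one time derivative from it by integration by parts. Its order drops by $3$, and the other orders remain at most $s$. When the derivative falls on $\chi$, the weight drops by $3$ and we gain a factor $\sigma\le K^3$. After finitely many steps all orders are at most $s$. Then (i) follows from $\int\cM^{r_1}\,\phi*\cM^{r_2}\le CE^{r_1+r_2}$, valid for $r_1+r_2\le q$.

In case (ii), the terms with a derivative on $\chi$ are negligible by (i). In every other term, one of the two points carries only factors of order less than $s$. Since $\phi$ is even, the term is bounded by $C\langle\cM^{r_1}\phi*\cN^{r_2}\rangle$ with $r_1+r_2=q$ and $2\le r_2\le q-2$. This is negligible by \eqref{gain} and H\"older's inequality, because $\int\nu^q=E^q$.

\smallskip
\emph{Step 3: the balance law.} Let $R=R_{2n-1}$, which has weight $q-2$. Let $H$ be the corresponding conserved density, which has weight $q$. The orders in each nonlinear monomial of $H$ add up to at most $2s$. So, after adding an element of $D\cP$, we may assume that $H$ has order at most $s$. Let $\Phi$ be its flux. By \eqref{chain},
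\[
\frac d{dt}\int H[u]=\int e(\Phi).
\]
Multiply by $\chi$, integrate, and move all time derivatives off $F$. By Lemma \ref{char},
\[
-\int_\R\chi'\int H[u]=\langle R[u]F\rangle+\sum_{l\ge1}\int_\R\chi^{(l)}\int A_l[u]F ,
\]
where the sum is finite and $A_l\in\cP$ has weight $q-2-3l$. Divide by $\gamma$ and use $F/\gamma=g-u$. By (i), the sum over $l$ is negligible, and so is $\langle gR[u]\rangle$. Since $|\int H[u]|\le CE^q$, we obtain
\begin{equation}\label{balance}
\big\langle(R_1R_{2n-1})[u]\big\rangle\approx\frac1\gamma\int_\R\chi'\int H[u]\le C\,\frac\sigma\gamma\int_\R\chi E^q\,dt .
\end{equation}

\smallskip
\emph{Step 4: the damping term is a square.} We show that
\begin{equation}\label{square}
\big\langle(R_1R_{2n-1})[u]\big\rangle\approx\big\langle R_n[u]^2\big\rangle .
\end{equation}
Let $\psi(x)=\operatorname{sgn}(x)\int_{|x|}^\infty\phi$. Then $\psi'=\delta_0-\phi$ and $|\psi|\le C\ell\phi$. Put $\mathcal B(z,\tilde z)=\int z\,\psi*\tilde z$. Let $i,j\ge1$ with $i+j=2n-1$, and write $\rho_j=R_j[u]$. By \eqref{cons} and \eqref{chain}, $\partial_t\rho_j+\partial_xJ_j[u]=e(J_j)$. Therefore
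\begin{align*}
\int(R_iJ_j-R_jJ_i)[u]={}&-\frac d{dt}\mathcal B(\rho_i,\rho_j)+\mathcal B(e(J_i),\rho_j)+\mathcal B(\rho_i,e(J_j))\\
&+\int\rho_i\,\phi*J_j[u]-\int\rho_j\,\phi*J_i[u].
\end{align*}
Multiply by $\chi$ and integrate in time. By (i) and \eqref{err}, the three terms with $\mathcal B$ contribute at most $C\gamma\ell\int\chi E^{q-2}$. This is negligible because $\gamma\ell=K^2$.

The polynomial $J_j-D^2R_j$ has no linear terms, so its contribution to $\langle\rho_i\,\phi*J_j[u]\rangle$ is negligible by (ii). For the remaining part we write
\[
\phi*(D^2R_j)[u]=\phi''*\rho_j-\phi'*e(R_j)-\phi*e(DR_j).
\]
By (i), this contributes at most $C\int\chi(\ell^{-2}E^{q-2}+\gamma\ell^{-1}E^{q-4}+\gamma E^{q-3})$, which is negligible. The term with $i$ and $j$ interchanged is treated in the same way. Hence $\langle(R_iJ_j-R_jJ_i)[u]\rangle\approx0$.

Next, $A=R_iDR_j-R_jDR_i$ has weight $q-1$. So $\langle(DA)[u]\rangle=-\langle e(A)\rangle$ is at most $C\gamma\int\chi E^{q-3}$ in absolute value, which is negligible. Now \eqref{pair} gives
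\[
\langle(R_iR_{2n-i})[u]\rangle\approx\langle(R_{i+1}R_{2n-i-1})[u]\rangle .
\]
Using this for $i=1,\dots,n-1$ proves \eqref{square}.

\smallskip
\emph{Step 5: conclusion.} By \eqref{ej}, Lemma \ref{coerc} applies at each time. Together with \eqref{balance} and \eqref{square}, it gives
\[
\int_\R\chi E^q\le C_1\frac\sigma\gamma\int_\R\chi E^q+C\int_\R\chi K^\theta E^{q-\theta},
\]
where $C_1\ge1$, $C$ and $\theta$ depend only on $n$. Take $\sigma=\gamma/(2C_1)$. Young's inequality gives $\int\chi E^q\le CK^q/\gamma$. Since $\chi\ge\sech1$ on $[t_0,t_0+1/\gamma]$ and $|Q[u]|\le C\cM^\omega$ pointwise, H\"older's inequality finishes the proof.
\end{proof}

\subsection{$L^\infty$ bounds}
Let $K$ be admissible, and let $Q$ be homogeneous of weight $\omega\ge1$. For $p>2$, Morrey's inequality on a rectangle with sides $K^{-3}\le1/\gamma$ in $t$ and $K^{-1}$ in $x$ reads
\[
\sup|h|\le C_pK^{4/p}\big(\|h\|_{L^p}+K^{-3}\|h_t\|_{L^p}+K^{-1}\|h_x\|_{L^p}\big).
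\]
With \eqref{chain}, \eqref{err} and Proposition \ref{moment}, this gives $|Q[u]|_\infty\le C(K^4/\gamma)^{1/p}K^\omega$.

If $c_0$ is a large absolute constant, then $K=c_0K_0^{3/2}$ is admissible. Indeed, in this case $\ell\ge1$, so $\phi_\ell*u^2\le C|u|^2\le CK_0^4$. Also, $K^4/\gamma\le C\Gamma^3$ whenever $K\le c_0K_0^{3/2}$. Taking $p$ large, we obtain, for every $\eta>0$ and every admissible $K\le c_0K_0^{3/2}$,
\begin{equation}\label{sup0}
|Q[u]|_\infty\le C(Q,\eta)\,(K\Gamma^\eta)^\omega .
\end{equation}

\subsection{Improved local $L^2$ and $L^\infty$ bounds}
Suppose that $\Lambda\ge K_0$, and that $|u|_\infty\le C\Lambda^2$ and $|u_{xx}|_\infty\le C\Lambda^4$ for all $t$. Let $\varrho\ge1$ and $\ell'=\varrho\Lambda^2/\gamma$, so that $\ell'\ge1/\Lambda$. We convolve the identity
\[
\partial_tu^2+2\gamma u^2=2fu-\partial_x\big(3uu_{xx}+\tfrac23u^3\big)+\tfrac12\partial_x^3u^2
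\]
with $\phi_{\ell'}$. The function $I=\phi_{\ell'}*u^2$ then satisfies $I_t+2\gamma I\le(2\gamma G+C\Lambda^4/\ell')I^{1/2}$. It is bounded on $\R$, so
\begin{equation}\label{locL2}
\phi_{\ell'}*u^2\le\big(G+C\Lambda^2/\varrho\big)^2 .
\end{equation}

\begin{proposition}\label{sup}
Let $\eta>0$ and $\Lambda=K_0\Gamma^\eta$. If $Q\in\cP$ is homogeneous of weight $\omega$, then $|Q[u]|_\infty\le C(Q,\eta)\Lambda^\omega$ for all $t$.
\end{proposition}

\begin{proof}
Let $K\le c_0K_0^{3/2}$ be admissible. By \eqref{sup0}, we may use \eqref{locL2} with $K\Gamma^\eta$ in place of $\Lambda$. For $\ell=(K/2)^2/\gamma$ we have $\phi_\ell\le(\ell'/\ell)\phi_{\ell'}$ and $\ell'/\ell=4\varrho\Gamma^{2\eta}$. Hence
\[
\phi_\ell*u^2\le8\varrho\Gamma^{2\eta}K_0^4+CK^4\Gamma^{6\eta}/\varrho .
\]
Choose $\varrho=C'\Gamma^{6\eta}$, with $C'$ so large that the last term is at most $K^4/32$. The first term is also at most $K^4/32$ if $K\ge C_2K_0\Gamma^{2\eta}$, for a suitable $C_2=C_2(\eta)\ge2$. In that case $K/2$ is admissible.

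Starting from $c_0K_0^{3/2}$ and halving, we reach an admissible $K\le C_2K_0\Gamma^{2\eta}$. Then \eqref{sup0} gives the statement with $3\eta$ in place of $\eta$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Bound on the high modes}

\begin{proposition}\label{inC}
If $C_\epsilon$ is large enough and $m\ge\kappa$, then $\cA\subset\frac12\cC$.
\end{proposition}

\begin{proof}
Use Proposition \ref{sup} with $\eta=\epsilon/2$. It gives $|U_j|_\infty\le C\Lambda^{j+2}$ and $|e_j|_\infty\le C\gamma\Lambda^j$. Iterating $\partial_xU_j=U_{j+1}+e_j$, we find
\[
(I-S)u_x=(I-S)\Big(\partial_x^{1-r}U_r+\sum_{j=2}^{r-1}\partial_x^{-j}e_j\Big).
\]
By \eqref{bern},
\[
|(I-S)u_x|_\infty\le C\Lambda^3(\Lambda/m)^{r-1}+C\gamma(\Lambda/m)^2 .
\]
Here $\Lambda/m\le C_\epsilon^{-1}\Gamma^{-\eta}$ and $\Lambda^3\le\gamma\Gamma^{1+3\eta}$. If we fix $r\ge4+1/\eta$, the right-hand side is at most $C\gamma/C_\epsilon$. Also $|Su_x|_\infty\le C\Lambda^3$ and $|u_{xxx}|=|U_3+e_2|\le C\Lambda^5$, while $\Lambda\le\kappa/C_\epsilon$. The constants $C$ depend only on $\epsilon$, so a large $C_\epsilon$ gives the result.
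\end{proof}

\section{Uniqueness of the solution}

\begin{theorem}\label{uniq}
Assume \eqref{cond}, and let $v\in X$. Then \eqref{VI} has a unique solution on $[t_0,\infty)$ for every $w(t_0)\in\cC$. It also has a unique solution $W(v)$ on $\R$.
\end{theorem}

\begin{proof}
Let $w,\tilde w\in\cC$, $\delta=w-\tilde w$ and $\xi=(w+\tilde w)/2\in\cC$. Then $ww_x-\tilde w\tilde w_x=(\xi\delta)_x$. Lemma \ref{hankel} and $\mu\ge\kappa^3$ give
\begin{equation}\label{mono}
\big(\cF(w)-\cF(\tilde w),\delta\big)_*\ge\frac\gamma2|\delta|_*^2+\frac\mu2|P\delta|_*^2 .
\end{equation}
Let $w$ and $\tilde w$ solve \eqref{VI} with data $v$ and $\tilde v$. Test each inequality with the other solution, and add. By \eqref{mono} and Young's inequality,
\begin{equation}\label{contr}
\frac d{dt}|\delta|_*^2+\gamma|\delta|_*^2\le\mu|v-\tilde v|_*^2 .
\end{equation}
Since $\cC$ is bounded, both uniqueness statements follow.

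For existence we use the following result \cite[Chapter III]{Br}. Let $\cC$ be a closed convex subset of a Hilbert space, let $w_0\in\cC$, and let $h\in L^\infty(t_0,t_1)$ take values in that space. Then there is a unique Lipschitz $w$ with values in $\cC$ such that $w(t_0)=w_0$ and $(w_t-h,z-w)\ge0$ for all $z\in\cC$ and a.e. $t$. It satisfies $\|w_t\|\le\|h\|$ a.e., and it depends continuously, in the uniform norm, on $h\in L^1$.

On $\cC$ the topologies of $H^{-1/2}$ and $H^{5/2}$ coincide, so $\cF:\cC\to\dot H^{-1/2}$ is continuous and bounded. Given $\bar w\in C([t_0,t_1],\cC)$, solve the problem above with $h=f+\mu v-\cF(\bar w)$. The map $\bar w\mapsto w$ is continuous, and its range is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem gives a solution of \eqref{VI} on $[t_0,t_1]$, for any $t_1$.

By \eqref{contr}, the solutions with $w(-j)=0$ converge locally uniformly as $j\to\infty$, and solutions depend continuously on their initial values. So the limit is a solution on $\R$.
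\end{proof}

\section{Lipschitz property of $W(v)$}

\begin{theorem}\label{lip}
Assume \eqref{cond}. Then $|W(v)-W(\tilde v)|_Y\le(\mu/\gamma)^{1/2}|v-\tilde v|_X$ for all $v,\tilde v\in X$. Moreover, $W(Pu)=u$ for every $u(\cdot)\subset\cA$.
\end{theorem}

\begin{proof}
The first statement follows by integrating \eqref{contr} from $-\infty$. A trajectory $u(\cdot)\subset\cA$ solves \eqref{nudge} with $v=Pu$. It lies in $\cC$ by Proposition \ref{inC}, so it solves \eqref{VI}. Theorem \ref{uniq} then gives $u=W(Pu)$.
\end{proof}

\section{The determining form}

Fix a trajectory $u^*(\cdot)\subset\cA$, for instance a steady state. Adapting \cite{FJKT,JST}, we consider
\begin{equation}\label{form}
\frac{dv}{d\tau}=-\Theta(v)^2(v-Pu^*),\qquad\Theta(v)=|v-PW(v)|_X+\sup_{t\in\R}\operatorname{dist}_*\big(W(v)(t),\tfrac12\cC\big).
\end{equation}
The last term ensures that the constraint is inactive at the zeros of $\Theta$.

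\begin{theorem}
Assume \eqref{cond}. The vector field in \eqref{form} is Lipschitz on bounded subsets of $X$. The steady states of \eqref{form} are exactly the functions $Pu$ with $u(\cdot)\subset\cA$. Every solution exists for all $\tau\ge0$ and converges in $X$ to a steady state.
\end{theorem}

\begin{proof}
By Theorem \ref{lip} and Proposition \ref{inC}, $\Theta$ is Lipschitz, and $\Theta(Pu)=0$ for $u(\cdot)\subset\cA$. In particular $\Theta(Pu^*)=0$, so the steady states are the zeros of $\Theta$. If $\Theta(v)=0$, then $w=W(v)$ stays in $\frac12\cC$ and therefore solves \eqref{nudge}. Since $v=Pw$, it is a bounded solution of \eqref{KdV} on $\R$, that is, $w(\cdot)\subset\cA$.

Every solution of \eqref{form} satisfies
\[
v(\tau)=Pu^*+\vartheta(\tau)(v(0)-Pu^*),\qquad\vartheta(\tau)=\exp\Big(-\int_0^\tau\Theta(v)^2\Big).
\]
The factor $\vartheta$ is positive and nonincreasing, so the solution is global and converges. If $\vartheta\to0$, the limit is $Pu^*$. Otherwise $\int_0^\infty\Theta(v)^2<\infty$, and $\Theta$ vanishes at the limit.
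\end{proof}

\section{Continuous data assimilation}

\begin{theorem}
Assume \eqref{cond}. Let $u$ be a solution of \eqref{KdV}, and let $v=Pu$.
\begin{enumerate}
\item If $w$ solves \eqref{VI} on $[0,\infty)$, then $|w-u|\to0$ as $t\to\infty$. If $u(\cdot)\subset\cA$, then $|w-u|=O(e^{-3\gamma t/7})$ and
\begin{equation}\label{decay}
|w(t)-u(t)|_*\le e^{-\gamma t/2}|w(0)-u(0)|_* .
\end{equation}
\item Let $f\in\dot H^2$, $u(\cdot)\subset\cA$ and $\rho>0$. There is $\eta_0>0$, depending on $\rho,\gamma,f,\mu,m$, such that \eqref{decay} holds for the solution of \eqref{nudge} whenever $|w(0)|_{H^2}\le\rho$ and $|w(0)-u(0)|_*\le\eta_0$. In this case $|w-u|=O(e^{-2\gamma t/5})$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) If $u(\cdot)\subset\cA$, then \eqref{decay} follows from \eqref{contr}. The rate in $L^2$ follows from $|\delta|\le C|\delta|_*^{6/7}|\delta|_{H^3}^{1/7}$.

For a general solution $u$, let $t_j\to\infty$. Pass to a subsequence along which $u(t_j+\cdot)$ converges to some $\bar u(\cdot)\subset\cA$. Apply \eqref{contr} to $w(t_j+\cdot)$ and $\bar u$ on $[-t_*,0]$. This gives
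\[
\limsup_{j\to\infty}|w(t_j)-\bar u(0)|_*\le e^{-\gamma t_*/2}\operatorname{diam}\cC\qquad\text{for every }t_*>0 .
\]
So $w(t_j)$ and $u(t_j)$ both converge to $\bar u(0)$ in $L^2$.

(2) The energy inequality bounds $|w(t)|$ for $t\geq0$. Thus $w$ solves \eqref{KdV} with the time dependent force $f-\mu P(w-u)$, which is bounded in $H^2$. The $H^1$ and $H^2$ estimates of \cite[Sections 4 and 8]{JST} then give $\sup_{t\ge0}|w|_{H^2}\le\rho'$, with $\rho'$ depending on $\rho,\gamma,f,\mu,m$.

Let $\delta=w-u$. We have $|\delta_x|_\infty\le C|\delta|_*^{1/5}|\delta|_{H^2}^{4/5}$ and $u\in\frac12\cC$. So, if $\eta_0$ is small, $\xi=u+\delta/2$ satisfies the two $L^\infty$ bounds in \eqref{C} as long as $|\delta|_*\le2\eta_0$. Only these two bounds were used in \eqref{mono}. Hence $|\delta|_*$ decays as in \eqref{decay} and never reaches $2\eta_0$. Finally, $|\delta|\le C|\delta|_*^{4/5}|\delta|_{H^2}^{1/5}$.
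\end{proof}

\section{Determining modes}

\begin{theorem}
If $m\ge\kappa$, then $P_m$ is determining. Moreover, any two solutions with $|P_m(u-\bar u)|\to0$ satisfy $|u-\bar u|\to0$ as $t\to\infty$. Part (3) of the Main Theorem holds.
\end{theorem}

\begin{proof}
Take $\mu=\kappa^3$. If $u(\cdot),\bar u(\cdot)\subset\cA$ and $Pu=P\bar u$, then $u=W(Pu)=\bar u$. The asymptotic statement follows by applying this to the limits of $u(t_j+\cdot)$ and $\bar u(t_j+\cdot)$.

Next let $\gamma\ge(1+G)^{3/2}$. Then $K_0\le3\gamma^{1/3}$, and $\Lambda=K_0\Gamma^\eta\le C\gamma^{(1+\eta)/3}$. Suppose that a trajectory in $\cA$ has $|u_x|_\infty>\gamma$ at some time. By Proposition \ref{sup}, $|u_{xx}|_\infty\le C\Lambda^4$. So $u_x$ has constant sign and modulus at least $\gamma/2$ on an interval of length $h=c\gamma\Lambda^{-4}$. The integral of $u^2$ over this interval is at least $c\gamma^2h^3$.

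Now use \eqref{locL2} with $\varrho=\Lambda^2/(1+G)\ge1$, for which $\ell'=\Lambda^4/(\gamma(1+G))\ge h$. It bounds the same integral by $C\ell'(1+G)^2$. Comparing the two bounds gives $\gamma^6\le C\Lambda^{16}(1+G)$, and hence
\[
\gamma^{(2-16\eta)/3}\le C(1+G).
\]
For small $\eta$, this is impossible if $\gamma\ge C_\epsilon(1+G)^{3/2+\epsilon}$. In that range, therefore, $|u_x|_\infty\le\gamma$ on $\cA$. The difference $\delta$ of two trajectories in $\cA$, with average $\xi$, then satisfies
\[
\frac d{dt}|\delta|^2+2\gamma|\delta|^2=-\int\xi_x\delta^2\le\gamma|\delta|^2 .
\]
So $\delta=0$, and $\cA$ is a single point.

Finally, apply what has been proved with $\epsilon/5$ in place of $\epsilon$. Either $N(\gamma,f)=0$, or $\gamma\le C(1+G)^{3/2+\epsilon/5}$. In the second case $K_0\le C(1+G)^{1/2+\epsilon/15}$ and $\Gamma\le C(1+G)^4/\gamma$. Hence
\[
N(\gamma,f)\le CK_0\Gamma^{\epsilon/5}\le C(1+G)^{1/2+\epsilon}(1+\gamma^{-\epsilon}).\qedhere
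\]
\end{proof}

\appendix

\section{Steady state solutions and the lower bound}

We prove part (4) of the Main Theorem. As in \cite{TV}, we use the fact that functions of period $2\pi/k$ have no low modes.

The equation $V''+\frac12V^2=\frac12$ has a center at $V=1$. It is surrounded by periodic orbits which fill a loop homoclinic to $V=-1$. The mean of $V$ depends continuously on the orbit. It tends to $1$ at the center and to $-1$ at the loop, so it vanishes on some orbit. After the rescaling $V\mapsto a^2V(ax)$, we obtain a smooth $2\pi$-periodic function $V\ne0$ with mean zero and $V'''+VV'=0$. This is a stationary cnoidal wave.

Consider the map $(U,\nu)\mapsto U'''+UU'+\nu(U-V)$ from $\dot H^3\times\R$ to $\dot L^2$. Its derivative in $U$ at $(0,0)$ is the isomorphism $\partial_x^3$. By the implicit function theorem there is $\nu_0>0$ such that, for $0<\nu\le\nu_0$, the map has a zero $U_\nu=O(\nu)$ with $U_\nu\ne V$.

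Given $M\ge|V|_\infty$, let $k$ be the integer part of $(M/|V|_\infty)^{1/2}$, and set
\[
f(x)=\gamma k^2V(kx).
\]
Then $G=k^2|V|_\infty\in[M/4,M]$. If $\gamma\le cM^{3/2}$ with $c$ small, then $\nu=\gamma/k^3\le\nu_0$. The functions $k^2V(kx)$ and $k^2U_\nu(kx)$ are two different steady states of \eqref{KdV}, and $P_m$ annihilates both when $m<k$. Hence
\[
N(\gamma,f)\ge k=(G/|V|_\infty)^{1/2}.
\]
In particular, no algorithm that uses only $P_mu$ with $m<k$ can recover every reference solution.

\section{Bounded solutions of $R_n=0$}

The proof below uses the spectral polynomial of finite gap theory \cite{No}. It also uses a variant of Hunter's theorem \cite{Hu} on the positivity of complete symmetric polynomials of even degree.

\begin{lemma}\label{liouville}
Let $n\ge2$ be even. Let $u:\R\to\R$ be smooth, with $u,u',\dots,u^{(2n-3)}$ bounded. If $R_n(u,u',\dots)=0$, then $u=0$.
\end{lemma}

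\begin{proof}
Let $r_j(x)=R_j(u,u',\dots)$, and let $\mathcal L$ be the operator in \eqref{lenard} with coefficient $u$. Let $d$ be the least integer such that $r_0,\dots,r_{d+1}$ are linearly dependent. Then $0\le d<n$, and $\sum_{i=0}^{d+1}\alpha_ir_{d+1-i}=0$ for some real $\alpha_i$ with $\alpha_0=1$. Put
\[
p_j=\sum_{i\le j}\alpha_ir_{j-i},\qquad p(x,\lambda)=\sum_{j=0}^dp_j(x)\lambda^{d-j}.
\]
The functions $p_0=3,p_1,\dots,p_d$ are bounded and linearly independent. So $p(\cdot,\lambda)$ does not vanish identically for any $\lambda\in\mathbb C$. By \eqref{lenard}, $\mathcal Lp=\lambda p'$. Define
\[
\mathcal Q(p)=2pp''-p'^2+(\tfrac23u-\lambda)p^2 .
\]
Since $\mathcal Q(p)'=2p(\mathcal Lp-\lambda p')=0$, we have $\mathcal Q(p)=-9\prod_{i=0}^{2d}(\lambda-\lambda_i)$ with constants $\lambda_i\in\mathbb C$.

\smallskip
\emph{The $\lambda_i$ are real, and of multiplicity at most two.} Let $\lambda\notin\R$. The equation $\psi''+\frac u6\psi=\frac\lambda4\psi$ has Weyl solutions $\psi_\pm$ with Wronskian $1$, such that $\psi_\pm$ and $\psi_\pm'$ tend to $0$ at $\pm\infty$. Because the Wronskian is constant, $\psi_\pm$ is unbounded at $\mp\infty$. The solutions of $\mathcal Lp=\lambda p'$ are spanned by $\psi_+^2$, $\psi_+\psi_-$ and $\psi_-^2$.

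Up to sign, $\psi_+\psi_-$ is the diagonal of the Green function of the self-adjoint operator $-\partial_x^2-u/6$ at $-\lambda/4$. For $\lambda$ in a bounded set, the resolvent maps $H^{-1}(\R)$ to $H^1(\R)$ with norm at most $C/|\Imag\lambda|$, where $C$ depends on $u$ and on that set. Hence $|\psi_+\psi_-|\le C/|\Imag\lambda|$. The bounded function $p(\cdot,\lambda)$ must therefore be a multiple of $\psi_+\psi_-$. Since $\mathcal Q(\psi_+\psi_-)=-1$, we obtain
\[
|p(x,\lambda)|^2\le C|\Imag\lambda|^{-2}\prod_i|\lambda-\lambda_i| .
\]
A nonreal root $\lambda_i$, or a real root of multiplicity at least three, would force $p(\cdot,\lambda_i)\equiv0$. This is impossible.

\smallskip
\emph{The $\lambda_i$ all vanish.} By \eqref{lenard}, the coefficients of $\mathcal Q(\sum_jR_j\lambda^{-j})$ are annihilated by $D$. They are homogeneous, and all but the leading one have positive weight, so these vanish. Thus the formal series $r=\sum_jr_j\lambda^{-j}$ satisfies $\mathcal Q(r)=-9\lambda$. This relation determines its coefficients recursively from $r_0=3$. Write
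\[
\prod_i(1-\lambda_iz)^{-1/2}=\sum_kc_kz^k .
\]
The series $\lambda^{-d}p\sum_kc_k\lambda^{-k}$ satisfies the same relation and also starts with $3$, so it equals $r$. In particular $0=r_n=\sum_{j=0}^dc_{n-j}p_j$, and linear independence gives $c_n=0$.

For independent standard Gaussian variables $Z_i$ we have $\sum_kc_kz^k=\mathbb E\exp(\frac z2\sum_i\lambda_iZ_i^2)$ for small $z$. Therefore
\[
0=2^nn!\,c_n=\mathbb E\Big(\sum_i\lambda_iZ_i^2\Big)^n .
\]
Since $n$ is even and the $\lambda_i$ are real, every $\lambda_i$ is zero.

\smallskip
The root $0$ has multiplicity $2d+1\le2$, so $d=0$. Then $r=3$, and $u=r_1=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

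\bibitem{CXZZ} Y. Chen, S. Xiang, Z. Zhang and J.-C. Zhao, \emph{Exponential mixing for Korteweg--de Vries equation with localized noise}, arXiv:2608.01863.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Symplectic nonsqueezing of the Korteweg--de Vries flow}, Acta Math. 195 (2005), 197--252.

\bibitem{Do} B. Dodson, \emph{Global well-posedness and scattering for the defocusing, mass-critical generalized KdV equation}, Ann. PDE 3 (2017).

\bibitem{ET} M. B. Erdo\u{g}an and N. Tzirakis, \emph{Long time dynamics for forced and weakly damped KdV on the torus}, Commun. Pure Appl. Anal. 12 (2013), 2669--2684.

\bibitem{FJKT} C. Foias, M. S. Jolly, R. Kravchenko and E. S. Titi, \emph{A unified approach to determining forms for the 2D Navier--Stokes equations: the general interpolants case}, Russian Math. Surveys 69 (2014), 359--381.

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967), 1--34.

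\bibitem{GD} I. M. Gelfand and L. A. Dickey, \emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations and the algebra of the Korteweg--de Vries equations}, Russian Math. Surveys 30 (1975), no. 5, 77--113.

\bibitem{Gh1} J.-M. Ghidaglia, \emph{Weakly damped forced Korteweg--de Vries equations behave as a finite dimensional dynamical system in the long time}, J. Differential Equations 74 (1988), 369--390.

\bibitem{Gh2} J.-M. Ghidaglia, \emph{A note on the strong convergence towards attractors of damped forced KdV equations}, J. Differential Equations 110 (1994), 356--359.

\bibitem{GMR} N. Glatt-Holtz, V. R. Martinez and G. H. Richards, \emph{On the long-time statistical behavior of smooth solutions of the weakly damped, stochastically-driven KdV equation}, arXiv:2103.12942.

\bibitem{Go} O. Goubet, \emph{Asymptotic smoothing effect for weakly damped forced Korteweg--de Vries equations}, Discrete Contin. Dynam. Systems 6 (2000), 625--644.

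\bibitem{HR} J. K. Hale and G. Raugel, \emph{Regularity, determining modes and Galerkin methods}, J. Math. Pures Appl. 82 (2003), 1075--1136.

\bibitem{Hu} D. B. Hunter, \emph{The positive-definiteness of the complete symmetric functions of even order}, Math. Proc. Cambridge Philos. Soc. 82 (1977), 255--258.

\bibitem{IT} A. A. Ilyin and E. S. Titi, \emph{Sharp estimates for the number of degrees of freedom for the damped-driven 2D Navier--Stokes equations}, J. Nonlinear Sci. 16 (2006), 233--253.

\bibitem{JST} M. S. Jolly, T. Sadigov and E. S. Titi, \emph{Determining form and data assimilation algorithm for weakly damped and driven Korteweg--de Vries equation: Fourier modes case}, Nonlinear Anal. Real World Appl. 36 (2017), 287--317; arXiv:1510.02730.

\bibitem{Lax} P. D. Lax, \emph{Almost periodic solutions of the KdV equation}, SIAM Rev. 18 (1976), 351--375.

\bibitem{MR} I. Moise and R. Rosa, \emph{On the regularity of the global attractor of a weakly damped, forced Korteweg--de Vries equation}, Adv. Differential Equations 2 (1997), 257--296.

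\bibitem{No} S. P. Novikov, \emph{The periodic problem for the Korteweg--de Vries equation}, Funct. Anal. Appl. 8 (1974), 236--246.

\bibitem{Ol} P. J. Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.

\bibitem{Sh} M. Shan, \emph{Global attractors for the weakly damped forced periodic KdV equation in $H^{-1}$}, arXiv:2611.40485.

\bibitem{TV} E. S. Titi and C. Victor, \emph{On the inadequacy of nudging data assimilation algorithms for non-dissipative systems}, arXiv:2411.08273.

\bibitem{Za} A. B. Zamolodchikov, \emph{Expectation value of composite field $T\bar T$ in two-dimensional quantum field theory}, arXiv:hep-th/0401146.

\end{thebibliography}
\end{document}
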